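\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\aut{\operatorname{Aut}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\pr{\operatorname{pr}}
\def\cG{\mathcal G}

\title[Serre problem]{Serre problem for arbitrary structure groups and arbitrary Stein fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the holomorphic principal bundles over Stein manifolds for which every associated bundle with Stein fiber is Stein. They are those whose monodromy in the component group of the structure group is locally finite. We also characterize, for every Stein manifold, the groups of automorphisms that give only Stein flat bundles. Over an annulus we find the exact modulus at which a flat bundle stops being Stein, for any automorphism of any Stein fiber.
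\end{abstract}
\maketitle

\section{Statement of results}

Serre asked in 1953 whether a holomorphic fiber bundle with Stein base and Stein fiber must be Stein. Following \cite{PZ,Kos}, we write $F\in\mathfrak S$ if this holds for all bundles with fiber $F$.

The known positive results restrict either the structure group or the fiber. Matsushima and Morimoto \cite{MM} treated connected complex Lie groups. Stehl\'e \cite{Ste} gave a sufficient condition in terms of exhaustion functions. Siu \cite{Siu} treated bounded domains with $b_1=0$, and Mok \cite{Mok} treated Riemann surfaces. Counterexamples are due to Skoda \cite{Sko} and Demailly \cite{Dem} for the fiber $\mathbb C^2$, and to C\oe ur\'e and Loeb \cite{CL} for a bounded Reinhardt domain. Necessary and sufficient conditions were then found for Reinhardt fibers by Pflug and Zwonek \cite{PZ}, Oeljeklaus and Zaffran \cite{OZ}, Zaffran \cite{Z2} and Kosi\'nski \cite{Kos}.

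Here we give necessary and sufficient conditions that assume no symmetry of the fiber. The first concerns structure groups. A principal $G$-bundle over a connected manifold $B$ determines a monodromy homomorphism $\pi_1(B)\to G/G^0$, where $G^0$ is the identity component. A group is \emph{locally finite} if its finitely generated subgroups are finite. Fibers need not be connected unless we say so.

\begin{theorem}\label{main}
Let $G$ be a complex Lie group and $P$ a holomorphic principal $G$-bundle over a connected Stein manifold $B$. Then $P\times_GF$ is Stein for every Stein manifold $F$ with a holomorphic $G$-action if and only if the image of $\pi_1(B)$ in $G/G^0$ is locally finite.

If the image is not locally finite, there is a counterexample with $\dim F=2$. This $F$ can be taken connected if $G/G^0$ is finitely generated and the monodromy is onto.
\end{theorem}

\begin{corollary}\label{groups}
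The Serre problem has a positive answer for all bundles with structure group $G$ if and only if $G/G^0$ is locally finite. Every infinite finitely generated group is the structure group of a non-Stein bundle over a plane domain whose fiber is a connected Stein surface.
\end{corollary}

\begin{remark}
The flat counterexamples in \cite{CL,PZ,OZ,Z2} come from one automorphism of infinite order and a thick annulus in the base. Theorem~\ref{main} needs neither. It applies to bases with infinite perfect fundamental group. It also applies to infinite finitely generated torsion groups \cite{Gol}, and then the bundle becomes Stein after any holomorphic pull-back to an annulus.
\end{remark}

The proof rests on a condition on the fiber.

\begin{definition}
Let $F$ be a Stein manifold, $\cG\subset\aut(F)$ a compact set and $0<q<1$. We call $\cG$ \emph{$q$-expanding} if there are compact sets $K,M_1,M_2,\ldots\subset F$, with $\bigcup_jM_j$ not relatively compact, such that
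\begin{equation}\label{exp}
\max_{M_j}u\le q\max_{\cG M_j}u,\qquad j\ge1,
\end{equation}
for every continuous plurisubharmonic function $u\ge0$ on $F$ that vanishes on $K$. We call $\cG$ \emph{expanding} if this holds for some $q<1$. Let $q(\cG)$ be the infimum of these $q$, and put $q(\cG)=1$ if there are none.
\end{definition}

For $u=\log^+(|f|/\|f\|_K)$ with $f$ holomorphic, (\ref{exp}) is the three circles inequality $\|f\|_{M_j}\le\|f\|_K^{1-q}\|f\|_{K\cup\cG M_j}^q$. A bundle is \emph{flat} if its transition functions are locally constant.

\begin{theorem}\label{fiber}
Let $F$ be any Stein manifold.
\begin{enumerate}
\item[(a)] If no compact subset of $\aut(F)$ is expanding, then $F\in\mathfrak S$.
\item[(b)] Let $\Gamma$ be a subgroup of $\aut(F)$. All flat bundles with Stein base, fiber $F$ and structure group $\Gamma$ are Stein if and only if no finite subset of $\Gamma$ is expanding.
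\item[(c)] If $F$ is connected and Kobayashi hyperbolic, then $F\in\mathfrak S$ if and only if no finite subset of $\aut(F)$ is expanding.
\end{enumerate}
\end{theorem}

For $g\in\aut(F)$ put $\cG_N=\{g^k:\ |k|\le N\}$ and
$$h(g)=\lim_{N\to\infty}\frac1N\log\frac1{q(\cG_N)}\in[0,\infty].$$
The limit exists by Lemma~\ref{power}. Let $E_m(g)$ be the flat bundle with fiber $F$ and monodromy $g$ over the annulus $\{e^{-m/2}<|\zeta|<e^{m/2}\}$, where $0<m\le\infty$.

\begin{theorem}\label{annulus}
For every Stein manifold $F$ and every $g\in\aut(F)$, the bundle $E_m(g)$ is Stein if and only if $h(g)\le2\pi^2/m$.
\end{theorem}

\begin{remark}
Zaffran \cite{Z2} proved a formula of this shape for monomial automorphisms of Reinhardt domains in $\mathbb C_*^n$. There $h(g)$ is replaced by the logarithm of the larger of the spectral radii of the exponent matrix and its inverse. Theorem~\ref{annulus} shows that this law holds for all fibers.
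\end{remark}

\begin{remark}
One case is left open. We do not know whether an expanding compact \emph{holomorphic family} of automorphisms always yields a non-Stein bundle. For non-hyperbolic $F$, therefore, Theorem~\ref{fiber} is exact for flat bundles, but gives only a sufficient condition for the others.
\end{remark}

\section{Preliminaries}

Manifolds and Lie groups are second countable. We write $\mathbb D_r=\{\tau\in\mathbb C:|\tau|<r\}$ and $\mathbb D=\mathbb D_1$. The abbreviation \emph{psh} means continuous and plurisubharmonic. If $\widetilde B\to B$ is the universal covering and $\pi_1(B)$ acts on $F$, the corresponding flat bundle is the quotient of $\widetilde B\times F$ by the diagonal action. We use the following known results.

\begin{theorem}[see \cite{Nar,Stn}]\label{levi}
A complex manifold with a strictly psh exhaustion is Stein. If $V$ is psh on a manifold $E$ and $\{V<c\}$ is Stein for arbitrarily large $c$, then $E$ is Stein.
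\end{theorem}

The second statement holds because these sublevel sets are Runge in one another.

\begin{theorem}[see \cite{MM}]\label{mm}
A holomorphic bundle with Stein base and Stein fiber is Stein if its structure group is a connected complex Lie group acting holomorphically on the fiber.
\end{theorem}

\begin{theorem}[see \cite{Kis}]\label{kis}
Let $I$ be an open interval. If $\Phi(\re\sigma,z)$ is plurisubharmonic on $(I+i\mathbb R)\times F$, then $z\mapsto\inf_{s\in I}\Phi(s,z)$ is plurisubharmonic on $F$.
\end{theorem}

\begin{theorem}[see \cite{FS}]\label{fs}
Every connected complex manifold of dimension $d$ is the image of $\mathbb D^d$ under a locally biholomorphic map.
\end{theorem}

\begin{lemma}\label{power}
If $\cG$ is $q$-expanding, then $\cG^N$ is $q^N$-expanding. The limit defining $h(g)$ exists.
\end{lemma}
\begin{proof}
Keep the sets $M_j$ and replace $K$ by $K\cup\cG K\cup\ldots\cup\cG^{N-1}K$. Applying (\ref{exp}) to $u\circ g$ for $g\in\cG^k$, $0\le k<N$, gives
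$$\max_{\cG^kM_j}u\le q\max_{\cG^{k+1}M_j}u.$$
This proves the first claim. The numbers $a_N=-\log q(\cG_N)$ are therefore nondecreasing and satisfy $a_{kN}\ge ka_N$. Hence $a_N/N\to\sup_Na_N/N$.
\end{proof}

For compact sets $Q\subset L$ in a complex manifold $E$ put
$$Q_L=\{x\in L:\ V(x)\le\max_QV\ \text{for all $V$ psh near $L$}\}.$$

\begin{lemma}\label{local}
If $W$ is psh near $Q_L$, then $\max_{Q_L}W=\max_QW$.
\end{lemma}
\begin{proof}
Suppose not. After adding a constant, $W<0$ on $Q$ and $W(x)>0$ for some $x\in Q_L$. Take an open set $\Omega\supset Q_L$ such that $W$ is psh near $\overline\Omega$. By compactness there is a function $V$, psh near $L$, that is negative on $Q$ and positive on $L\setminus\Omega$. For large $c$, the function equal to $\max\{W,cV\}$ in $\Omega$ and to $cV$ elsewhere is psh near $L$. It is negative on $Q$ and positive at $x$, a contradiction.
\end{proof}

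The duality argument in the next proof is the one used for positive currents in \cite{HL,Sib}.

\begin{lemma}\label{hull}
Let $\pi:E\to B$ be a holomorphic bundle with Stein base and Stein fiber $F$. If $\bigcup_LQ_L$ is relatively compact for every compact $Q\subset E$, then $E$ is Stein.
\end{lemma}
\begin{proof}
Choose an exhaustion by compact sets $Q_k$ with $\bigcup_L(Q_k)_L\subset\operatorname{int}Q_{k+1}$. There are functions $V_k$, psh near $Q_{k+3}$, that are negative on $Q_k$ and positive on $Q_{k+3}\setminus\operatorname{int}Q_{k+1}$. Multiplying them in turn by large constants, we arrange that $V_k>k$ on the latter set and $V_k>V_{k-1}$ on $\partial Q_{k+2}$. Then
$$V(x)=\max\big(\{0\}\cup\{V_k(x):\ x\in Q_{k+3}\}\big)$$
is locally a finite maximum of psh functions, and it exhausts $E$.

We claim that every compact $L\subset E$ has a strictly psh function near it. Otherwise the Hahn--Banach theorem gives a positive current $T\ne0$ of bidimension $(1,1)$, supported in $L$, with $dd^cT=0$. Testing $T$ on the pull-back of a strictly psh function on $B$ shows that $T$ is directed by vectors tangent to the fibers.

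Let $\chi\ge0$ be a smooth function with compact support in a trivializing open subset of $B$. Let $\sigma$ be smooth and strictly psh on $F$. The derivatives of $\chi$ vanish along the fibers, so
$$0=\langle T,dd^c(\chi\sigma)\rangle=\langle T,\chi\,dd^c\sigma\rangle.$$
Thus $T=0$, and the claim follows.

Each set $\{V<c\}$ now has a strictly psh exhaustion, and Theorem~\ref{levi} applies.
\end{proof}

Section~\ref{pos} shows that every non-Stein bundle produces an expanding set. Section~\ref{neg} goes in the opposite direction, and Section~\ref{ann} makes both arguments sharp over annuli. In Section~\ref{cay} we construct an expanding action of any infinite finitely generated group. The main theorems are deduced in Section~\ref{end}.

\section{The non-expanding case}\label{pos}

The patching by maxima below goes back to Stehl\'e \cite{Ste}. We apply it only near the hulls $Q_L$, so no growth condition on an exhaustion is needed.

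\begin{proposition}\label{suff}
Let $\pi:E\to B$ be a non-Stein holomorphic bundle with Stein base and Stein fiber $F$. Then some compact subset of $\aut(F)$ is expanding. If $E$ is flat with structure group $\Gamma$, then some finite subset of $\Gamma$ is expanding.
\end{proposition}
\begin{proof}
By Lemma~\ref{hull} there is a compact $Q$ such that $\bigcup_LQ_L$ is not relatively compact. Let $\rho\ge0$ be a smooth strictly psh exhaustion of $B$, and choose $r$ with $\pi(Q)\subset B_0=\{\rho\le r\}$. All the sets $Q_L$ lie over $B_0$.

Choose finitely many smooth functions $\theta_\alpha:B\to[0,1]$ such that the interiors of the sets $\{\theta_\alpha=1\}$ cover $B_0$, and each $\theta_\alpha$ has compact support $C_\alpha$ in a trivializing open set. Fix $A>0$ such that all the functions $2\theta_\alpha+A\rho$ are psh near $B_0$.

Let $\pr_\alpha$ be the projection to $F$ in the trivialization with index $\alpha$, so that $\pr_\alpha=g_{\alpha\beta}(b)\circ\pr_\beta$ over $b$. The set
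$$\cG=\{g_{\alpha\beta}(b):\ b\in C_\alpha\cap C_\beta\}$$
is compact and contains the identity. In the flat case it is a finite subset of $\Gamma$. Put
$$K_0=\bigcup_\alpha\pr_\alpha\big(Q\cap\pi^{-1}(C_\alpha)\big),\qquad M(L)=\bigcup_\alpha\pr_\alpha\big(Q_L\cap\pi^{-1}(C_\alpha)\big).$$
The union of the sets $M(L)$ is not relatively compact.

Fix $N>2(1+Ar)$ and put $c=2/N$. Let $u\ge0$ be psh on $F$, with $u=0$ on $\cG^NK_0$ and $u\le1$ on $\cG^NM(L)$. It suffices to prove that
\begin{equation}\label{goal}
u\le c(1+Ar)\quad\text{on } M(L).
\end{equation}
Indeed, $c(1+Ar)<1$, so by homogeneity $\cG^N$ is then expanding.

The functions $u_k=\max_{g\in\cG^k}u\circ g$ are psh. Over $C_\alpha$ define
$$W_{\alpha,k}=u_k\circ\pr_\alpha+c\,(2\theta_\alpha\circ\pi-2-k),\qquad 1\le k\le N.$$
Let $W$ be $cA\,\rho\circ\pi$ plus the maximum of $0$ and of all the $W_{\alpha,k}$ that are defined at the given point.

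We check that $W$ is psh near $Q_L$. Only a point $x\in Q_L$ over some $\partial C_\alpha$ needs attention, and there $\theta_\alpha=0$. Choose $\beta$ with $\theta_\beta=1$ near $\pi(x)$. For $k<N$ we have $u_k\circ\pr_\alpha\le u_{k+1}\circ\pr_\beta$, so
$$W_{\alpha,k}(x)\le W_{\beta,k+1}(x)-c.$$
For $k=N$ we have $W_{\alpha,N}(x)\le1-cN<0$. Hence the terms with index $\alpha$ do not affect the maximum near $x$.

On $Q$ all the functions $u_k\circ\pr_\alpha$ vanish, so $W\le cAr$ there. By Lemma~\ref{local} the same bound holds on $Q_L$. Finally, let $x\in Q_L$ lie over $C_\alpha$, and choose $\beta$ with $\theta_\beta(\pi(x))=1$. Then
$$u(\pr_\alpha x)\le u_1(\pr_\beta x)=W_{\beta,1}(x)+c\le W(x)+c\le c(1+Ar).$$
This is (\ref{goal}).
\end{proof}

\begin{remark}
Proposition~\ref{suff} improves Stehl\'e's criterion. Suppose that for every compact $\cG\subset\aut(F)$ and every $\varepsilon>0$ there are a psh exhaustion $v$ of $F$ and a constant $C$ with $v\circ g\le(1+\varepsilon)v+C$ for $g\in\cG$. Then $F\in\mathfrak S$. Indeed, if $q(1+\varepsilon)<1$, then (\ref{exp}) for $u=(v-\max_Kv)^+$ bounds $v$ on $\bigcup M_j$.
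\end{remark}

\section{The expanding case}\label{neg}

The next lemma is the source of all our counterexamples. As in \cite{Sko,Dem}, Hadamard convexity is used in the base. We combine it with (\ref{exp}) by means of a Legendre transform.

\begin{lemma}\label{key}
Let $\pi_1(B)$ act on $F$, and let $\cG\subset\pi_1(B)$ be a finite set whose image in $\aut(F)$ is $q$-expanding. Let $U,L\subset\widetilde B$ be nonempty compact sets, and let $0<\eta<1<R$ satisfy
\begin{equation}\label{num}
q\log(1/\eta)\le(1-q)\log R.
\end{equation}
Assume that for every $p\in\cG^{-1}U$ there is a holomorphic map $\varphi:\overline{\mathbb D}_R\to\widetilde B$ with
$$\varphi(1)=p,\qquad\varphi(\overline{\mathbb D}_\eta)\subset U,\qquad\varphi(\overline{\mathbb D}_R)\subset L.$$
Then the flat bundle $(\widetilde B\times F)/\pi_1(B)$ is not Stein.
\end{lemma}
\begin{proof}
Suppose that the bundle has a psh exhaustion. Lift it to a function $V$ on $\widetilde B\times F$, so that $V(\gamma b,\gamma z)=V(b,z)$. Let $K$ and $M_j$ be as in (\ref{exp}). After subtracting a constant, $V\le0$ on $L\times K$. Fix $j$. By invariance,
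$$\mu:=\max_{\cG^{-1}U\times M_j}V^+=\max_{U\times\cG M_j}V^+.$$

Fix $p\in\cG^{-1}U$ and $x\in M_j$, and take the disc $\varphi$ given for $p$. Put
$$\Phi(s,z)=\max_{|\tau|=e^s}V(\varphi(\tau),z),\qquad\log\eta\le s\le\log R.$$
The function $\Phi(\re\sigma,z)$ is psh in $(\sigma,z)$, and $\Phi(\cdot,x)$ is convex and nondecreasing. Let $c\ge0$ be the slope of a supporting line of $\Phi(\cdot,x)$ at $s=0$. By Theorem~\ref{kis} the function
$$u(z)=\min_{\log\eta\le s\le\log R}\big(\Phi(s,z)-cs\big)$$
is psh on $F$. The choice of $c$ gives
$$u(x)=\Phi(0,x)\ge V(p,x).$$
Taking $s=\log R$ and $s=\log\eta$, respectively, we get
$$u\le-c\log R\ \text{ on }K,\qquad u\le\mu+c\log(1/\eta)\ \text{ on }\cG M_j.$$
Now apply (\ref{exp}) to $(u+c\log R)^+$ and use (\ref{num}):
$$V(p,x)\le u(x)\le-c\log R+q\big(\mu+c\log(1/\eta)+c\log R\big)\le q\mu.$$

Since $p$ and $x$ were arbitrary, $\mu\le q\mu$, so $\mu=0$. This holds for every $j$. Hence $V(p,\cdot)\le0$ on $\bigcup M_j$, which is impossible because $V(p,\cdot)$ exhausts $F$.
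\end{proof}

We use the lemma in two ways. In the first the base is prescribed, and in the second the automorphisms are.

\begin{proposition}\label{base}
Let $B$ be a connected complex manifold and $\cG\subset\pi_1(B)$ a nonempty finite set. There is a number $q\in(0,1)$, depending only on $B$ and $\cG$, with the following property. Whenever $\pi_1(B)$ acts on a Stein manifold $F$ and the image of $\cG$ is $q$-expanding, the associated flat bundle is not Stein.
\end{proposition}
\begin{proof}
Let $\Psi:\mathbb D^d\to\widetilde B$ be the surjection given by Theorem~\ref{fs}. Put $\eta=1/2$ and $U=\Psi(\overline{\mathbb D}{}^d_{1/2})$. Since $\Psi$ is open, the compact set $\cG^{-1}U$ lies in $\Psi(\mathbb D_r^d)$ for some $r<1$. Choose $R>1$ with $Rr<1$, and put $L=\Psi(\overline{\mathbb D}{}^d_{Rr})$. For $p=\Psi(\zeta)$ with $\zeta\in\mathbb D_r^d$, take $\varphi(\tau)=\Psi(\tau\zeta)$. Any $q$ satisfying (\ref{num}) has the required property, by Lemma~\ref{key}.
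\end{proof}

\begin{proposition}\label{nec}
If a finite subset of a group $\Gamma\subset\aut(F)$ is expanding, then there is a non-Stein flat bundle with fiber $F$ and structure group $\Gamma$ over a bounded pseudoconvex domain.
\end{proposition}
\begin{proof}
We first construct bases with arbitrarily many loops for which $\eta$ and $R$ do not depend on the number of loops. The annulus $A=\{t\in\mathbb C:\ 1/2<|t-1|<2\}$ contains $\mathbb D_{1/2}$ and lies in $\mathbb D_3$. Let $B$ be the component of $0$ in the pseudoconvex open set
$$\{t\in A^k:\ |t_it_j|<1/16\ \text{ for } i\ne j\}.$$
At each point of $B$ at most one coordinate has modulus at least $1/4$. The closed real hypersurfaces $\{t\in B:\ t_i\in(3/2,3)\}$, $1\le i\le k$, are therefore pairwise disjoint.

Let $\ell_i$ be the loop at $0$ in which $t_i$ runs once around $|t_i-1|=1$ and the other coordinates vanish. It crosses the $i$-th hypersurface once and misses the others. By recording crossings we obtain a homomorphism $\pi_1(B)\to\Gamma$ that takes any prescribed values on $\ell_1,\ldots,\ell_k$.

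Fix a lift of $0$ to $\widetilde B$, and let $U$ be the corresponding lift of $\overline{\mathbb D}{}^k_{1/100}$. Let $\varpi:\mathbb D\to A$ be the universal covering with $\varpi(0)=0$. Since $3/50<1/16$, the formulas
$$t_i=\varpi(\zeta),\qquad(t_j)_{j\ne i}=t'\in\mathbb D_{1/50}^{k-1}$$
define a map of a polydisc into $B$. Let $\Psi_i$ be its lift that sends the origin to the chosen lift of $0$.

Every $p\in\ell_i^{-1}U$ equals $\Psi_i(\zeta,t')$ for some $t'\in\overline{\mathbb D}{}^{k-1}_{1/100}$ and $|\zeta|\le r$. Here $r<1$ depends only on $A$. Choose $R\in(1,2)$ with $Rr<1$, and $\eta\in(0,1)$ with $\varpi(\overline{\mathbb D}_\eta)\subset\mathbb D_{1/100}$. The discs $\varphi(\tau)=\Psi_i(\tau\zeta,\tau t')$ then satisfy the assumptions of Lemma~\ref{key}, and $\eta$, $R$ are independent of $k$.

Fix $q$ satisfying (\ref{num}). By Lemma~\ref{power} some finite set $\{g_1,\ldots,g_k\}\subset\Gamma$ is $q$-expanding. Send $\ell_i$ to $g_i$ and apply Lemma~\ref{key}.
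\end{proof}

\section{Bundles over annuli}\label{ann}

Put $\kappa=2\pi^2/m$. The bundle $E_m(g)$ is the quotient of
$$\{t\in\mathbb C:\ |\im t|<\pi/(2\kappa)\}\times F$$
by $(t,z)\mapsto(t+1,g(z))$. For $m=\infty$ the strip is the whole plane.

\begin{proposition}\label{ann1}
If $E_m(g)$ is not Stein, then $h(g)>\kappa$.
\end{proposition}
\begin{proof}
By Lemma~\ref{hull} there is a compact $Q$ such that $\bigcup_LQ_L$ is not relatively compact. The function $|\im t|$ is psh on $E_m(g)$. So all the sets $Q_L$ lie in $\{|\im t|\le a\}$ for some $a<\pi/(2\kappa)$. Choose $\kappa'>\kappa$ with $\kappa'a<\pi/2$.

Let $\widetilde Q$ and $\widetilde Q_L$ be the preimages of $Q$ and $Q_L$ in the product. Let $K_0$ and $M(L)$ be the projections to $F$ of their parts with $0\le\re t\le1$. The union of the sets $M(L)$ is not relatively compact. A point $(t,z)\in\widetilde Q_L$ with $|\re t|\le N$ has $z\in\cG_NM(L)$, and similarly for $\widetilde Q$ and $K_0$.

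Let $u\ge0$ be psh on $F$, with $u=0$ on $\cG_NK_0$ and $u\le1$ on $\cG_NM(L)$. The function
$$W(t,z)=u(z)-\frac{2\cosh(\kappa'\re t)\cos(\kappa'\im t)}{\cosh(\kappa'N)\cos(\kappa'a)}$$
is psh. It is negative on $\widetilde Q_L\cap\{|\re t|=N\}$ and on $\widetilde Q\cap\{|\re t|\le N\}$.

Take $W^+$ for $|\re t|\le N$, extend it by zero, and form the maximum of its translates by the covering group. The result descends to a function that is psh near $Q_L$ and vanishes on $Q$. By Lemma~\ref{local} it vanishes on $Q_L$. Hence
$$u\le\frac{2\cosh\kappa'}{\cosh(\kappa'N)\cos(\kappa'a)}\quad\text{on }M(L).$$
Thus $q(\cG_N)=O(e^{-\kappa'N})$, which gives $h(g)\ge\kappa'>\kappa$.
\end{proof}

\begin{proposition}\label{ann2}
If $h(g)>\kappa$, then $E_m(g)$ is not Stein.
\end{proposition}
\begin{proof}
The restriction of a Stein bundle to a smaller annulus is Stein, so we may assume $m<\infty$. Choose $\kappa<\kappa'<h(g)$. For large $N$ the set $\cG_N$ is $q$-expanding with $q=e^{-\kappa'N}$.

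Identify the strip with $\mathbb D$ by $\zeta=\tanh(\kappa t/2)$. Put $U=\overline{\mathbb D}_{1/2}$ and $\eta=1/2$. The translates of $U$ by the integers of modulus at most $N$ lie in $\overline{\mathbb D}_r$, where $r=1-ce^{-\kappa N}$ and $c>0$ is independent of $N$.

Put $R=(1+r)/(2r)$ and $L=\overline{\mathbb D}_{Rr}$. For $p\in\overline{\mathbb D}_r$ take $\varphi(\tau)=\tau p$. The number $\log R$ is comparable to $e^{-\kappa N}$, so (\ref{num}) holds for large $N$. Lemma~\ref{key} applies.
\end{proof}

\section{Stein surfaces modelled on Cayley graphs}\label{cay}

\begin{proposition}\label{surface}
Let $\Gamma$ be an infinite group generated by a finite symmetric set $S$ that does not contain the identity, and let $0<q<1$. There is a connected Stein surface $F$ with an action of $\Gamma$ for which $S$ is $q$-expanding.
\end{proposition}

We obtain $F$ by plumbing negative line bundles over $\mathbb P^1$ along the Cayley graph and deleting their zero sections. This is suggested by Zaffran's description of the C\oe ur\'e--Loeb fiber as a cyclic covering of a punctured cusp singularity \cite{Z1}. Stein coverings of punctured surface singularities were also constructed by Col\c toiu and Tib\u ar \cite{CT}. We do not use these results.

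\begin{proof}
Put $n=|S|\ge2$, and fix an integer $\beta\ge2/q$.

\smallskip
\emph{Step 1. The surface.} Label the $n$-th roots of unity as $p_s$, $s\in S$, and let $\Sigma$ be their complement in $\mathbb P^1$. Put $f(b)=4(b^n-1)$. The set $\{|f|<2\}$ consists of $n$ disjoint discs $D_s\ni p_s$, and $z=f(b)$ is a coordinate on each of them. Let $\Sigma_0\subset\Sigma$ be the compact set $\{|f|\ge1\}\cup\{\infty\}$. The function
$$\phi(b)=-\log|f(b)|+n\log^+(|b|/2)$$
extends to a continuous subharmonic function on $\Sigma$. It equals $-\log|z|$ on each $D_s$.

On $\Sigma\times\mathbb C_*$, with coordinates $(b,\omega)$, consider the psh function
$$\psi=\log|\omega|+(\beta-1)\phi(b).$$
Over $D_s$ put $w=\omega z^{-\beta}$, $x=-\log|w|$ and $y=-\log|z|$. Then
\begin{equation}\label{xy}
\psi=\log|zw|=-(x+y),\qquad-\log|\omega|=x+\beta y.
\end{equation}

Let $C\ge1$ be a large constant, to be fixed in Step 2. Let $U$ be the domain obtained from $\{\psi<-C\}$ by deleting the points over the discs $D_s$ at which $|w|\ge1$. The part of $U$ over $\Sigma_0$ will be called its \emph{core}. The rest of $U$ is the disjoint union of the sets
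$$N_s=\{0<|z|<1,\ 0<|w|<1,\ |zw|<e^{-C}\},\qquad s\in S.$$

Take a copy $U_\gamma$ of $U$ for each $\gamma\in\Gamma$. Glue $N_s\subset U_\gamma$ to $N_{s^{-1}}\subset U_{\gamma s}$ by $(z,w)\mapsto(w,z)$. A sequence in $N_s$ that converges in both copies has its limit in $N_s$, so the resulting connected surface $F$ is Hausdorff. The group $\Gamma$ acts on $F$ by left translation of the indices.

By (\ref{xy}), $\psi$ is a $\Gamma$-invariant psh function on $F$. The boundary of $U_\gamma$ in $F$ consists of the sets $\{x=0,\ y>C\}$, one for each $s$, and they lie in the cores of the copies $U_{\gamma s}$. For $\delta,T>0$ the set $U_\gamma\cap\{-T\le\psi\le-C-\delta\}$ is relatively compact in $F$.

\smallskip
\emph{Step 2. The surface is Stein.} We first find a bijection $\nu:\Gamma\to\mathbb N$ such that each $\gamma$ has a neighbour $\gamma s(\gamma)$, $s(\gamma)\in S$, with a larger value of $\nu$. This is where we use that $\Gamma$ is infinite.

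Exhaust $\Gamma$ by finite sets $\emptyset=\Gamma_0\subset\Gamma_1\subset\ldots$ whose complements have no finite components in the Cayley graph. Such sets are obtained by adding to a ball the finite components of its complement. List $\Gamma_{k+1}\setminus\Gamma_k$ after $\Gamma_k$, in order of decreasing distance from $\Gamma\setminus\Gamma_{k+1}$. Here the distance is measured in the graph $\Gamma\setminus\Gamma_k$, and it is finite. This enumeration has the required property.

For $s\in S$ put $a=(\beta+\frac12)(n-1)+1$ and
$$\theta_s(b)=(\beta+\tfrac12)\sum_{t\ne s}\log|b-p_t|-a\log|b-p_s|+\tfrac12\log(1+|b|^2).$$
This function is smooth and strictly subharmonic on $\Sigma$, including at $\infty$. So
$$\ell_s=-\log|\omega|+|\omega|^2+\theta_s(b)$$
is strictly psh on $U$. By (\ref{xy}),
\begin{equation}\label{ell}
\ell_s=\begin{cases}|\psi|+O(1)&\text{on the core},\\ x-y/2+O(1)&\text{on }N_t,\ t\ne s,\\ x+(\beta+a)y+O(1)&\text{on }N_s.\end{cases}
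\end{equation}
The terms $O(1)$ are bounded independently of $C$, and we take $C$ large compared with them. Fix $\Lambda>2(\beta+a+1)$. Let $v_\gamma$ be the function $\Lambda^{\nu(\gamma)}\ell_{s(\gamma)}$ on $U_\gamma$, and put
$$v(\xi)=\max\{v_\gamma(\xi):\ \xi\in U_\gamma\},\qquad\xi\in F.$$

Consider the points of $N_t\subset U_\gamma$ close to the boundary $\{x=0\}$. In the neighbouring copy the roles of $x$ and $y$ are exchanged, so (\ref{ell}) gives $v_{\gamma t}\ge\Lambda^{\nu(\gamma t)}y/2$ at these points. If $t\ne s(\gamma)$, then $v_\gamma<0$ there. If $t=s(\gamma)$, then
$$v_\gamma\le\Lambda^{\nu(\gamma)}(\beta+a+1)y<\Lambda^{\nu(\gamma t)}y/2.$$
In both cases $v_\gamma$ does not affect the maximum near $\partial U_\gamma$. Hence $v$ is continuous and strictly psh on $F$.

We have $\max\{x-y/2,\,y-x/2\}\ge(x+y)/4$. Together with (\ref{ell}) this gives
$$v(\xi)\ge\tfrac15|\psi(\xi)|\,\min\{\Lambda^{\nu(\gamma)}:\ \xi\in U_\gamma\}.$$
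So a sublevel set of $v$ is covered by finitely many copies $U_\gamma$, and $\psi$ is bounded on it. Therefore $v+1/(-C-\psi)$ is a strictly psh exhaustion, and $F$ is Stein by Theorem~\ref{levi}.

\smallskip
\emph{Step 3. The set $S$ is $q$-expanding.} Let $e$ be the identity of $\Gamma$. Let $M_T$ be the set of points in the core of $U_e$ with $C+1\le|\psi|\le T$. These sets are compact, and their union is not relatively compact.

On the core, $-\log|\omega|=|\psi|+O(1)$. We can therefore fix $T_0>C+1$ such that
\begin{equation}\label{T0}
\beta(C+1)\le-\log|\omega|\le2|\psi|
\end{equation}
at all points of the core with $|\psi|\ge T_0$. Put $K=M_{T_0}\cup SM_{T_0}$. Let $u\ge0$ be psh on $F$ and zero on $K$. For $T>T_0$ put $\mu=\max_{SM_T}u$.

For fixed $b\in\Sigma_0$, the part of $sM_T$ over $b$ is an annulus in the variable $\omega$. The function $u$ vanishes on its circle $|\psi|=C+1$ and is at most $\mu$ on its circle $|\psi|=T$. By the maximum principle on this annulus,
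\begin{equation}\label{radial}
u\le\mu\,|\psi|/T\quad\text{on }SM_T.
\end{equation}

Now let $(b_0,\omega_0)\in M_T\setminus M_{T_0}$. Consider the curve $\{\omega=\omega_0\}$ over $\mathbb P^1$ with the $n$ discs $\{|z|<|\omega_0|^{1/\beta}\}$ removed. It is a compact bordered Riemann surface. On its boundary $|w|=1$, and by (\ref{xy}) and (\ref{T0})
$$C+1\le-\psi=-\beta^{-1}\log|\omega_0|\le2T/\beta\le qT.$$
Since $\psi$ is subharmonic along the curve, $\psi\le-C-1$ on all of it. Thus the curve lies in $F$, with its interior in $U_e$ and its boundary in $SM_T$.

By (\ref{radial}) we have $u\le q\mu$ on the boundary, and hence $u(b_0,\omega_0)\le q\mu$. Since $u=0$ on $M_{T_0}$, this proves (\ref{exp}) for the sets $M_T$.
\end{proof}

\begin{remark}
For $\Gamma=\mathbb Z$ and $S=\{\pm1\}$, the same plumbing carried out in toric coordinates gives a Reinhardt domain. The generator acts on it by a matrix with eigenvalues $\beta\pm\sqrt{\beta^2-1}$. These are units of the kind obtained from Pell's equation in \cite{Kos}.
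\end{remark}

\section{Proofs of the main theorems}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that the monodromy group is locally finite, and let $E=P\times_GF$. Let $\rho$ be a smooth strictly psh exhaustion of $B$ and $c$ a regular value of $\rho$. Each component $B'$ of $\{\rho<c\}$ is Stein and has finitely generated fundamental group. Its monodromy in $G/G^0$ is therefore finite. Over a finite covering of $B'$ the structure group reduces to $G^0$. By Theorem~\ref{mm} a finite covering of $E|_{B'}$ is Stein, and so is $E|_{B'}$. Theorem~\ref{levi} now shows that $E$ is Stein.

Assume next that the monodromy group contains an infinite finitely generated subgroup $\Gamma$. Choose a generating set $S$ as in Proposition~\ref{surface}, and a finite set $\cG\subset\pi_1(B)$ that maps onto $S$. Let $q$ be given by Proposition~\ref{base}. For this $q$, let $F_0$ be the surface given by Proposition~\ref{surface}. Put
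$$F=(G/G^0)\times_\Gamma F_0.$$
This is a disjoint union of countably many copies of $F_0$, so it is Stein. The group $G$ acts on it through $G/G^0$. One of the copies is $\Gamma$-invariant and $\Gamma$-isomorphic to $F_0$, so $S$ is $q$-expanding on $F$.

The bundle $P\times_GF$ is the flat bundle defined by the monodromy homomorphism. By Proposition~\ref{base} it is not Stein. If $G/G^0$ is finitely generated and the monodromy is onto, take $\Gamma=G/G^0$. Then $F=F_0$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
If $G/G^0$ is locally finite, so are its subgroups, and Theorem~\ref{main} applies. Otherwise choose $g_1,\ldots,g_k\in G$ whose classes generate an infinite subgroup of $G/G^0$. Apply Theorem~\ref{main} to the flat principal bundle with monodromies $g_1,\ldots,g_k$ over the plane with $k$ punctures. For the last statement, take $G$ discrete and generated by $g_1,\ldots,g_k$.
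\end{proof}

\begin{proof}[Proof of Theorem~\ref{fiber}]
Part (a) follows from Proposition~\ref{suff}, and part (b) from Propositions~\ref{suff} and~\ref{nec}. Every holomorphic bundle with connected hyperbolic fiber is flat, by a theorem of Royden \cite{Roy}. So (c) is the case $\Gamma=\aut(F)$ of (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{annulus}]
Combine Propositions~\ref{ann1} and~\ref{ann2}.
\end{proof}

\begin{thebibliography}{Coe-Loeb}
\bibitem[Coe-Loeb]{CL} \textsc{G.~C\oe ur\'e and J.-J.~Loeb}, \textit{A counterexample to the Serre problem with a bounded domain of $\mathbb C^2$ as fiber}, Ann. of Math. \textbf{122} (1985), 329--334.
\bibitem[Col-Tib]{CT} \textsc{M.~Col\c toiu and M.~Tib\u ar}, \textit{Steinness of the universal covering of the complement of a 2-dimensional complex singularity}, Math. Ann. \textbf{326} (2003), 95--104.
\bibitem[Dem]{Dem} \textsc{J.-P.~Demailly}, \textit{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\mathbb C^2$ ayant pour base le disque ou le plan}, Invent. Math. \textbf{48} (1978), 293--302.
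\bibitem[For-Sto]{FS} \textsc{J.~E.~Forn\ae ss and E.~L.~Stout}, \textit{Spreading polydiscs on complex manifolds}, Amer. J. Math. \textbf{99} (1977), 933--960.
\bibitem[Gol]{Gol} \textsc{E.~S.~Golod}, \textit{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 273--276.
\bibitem[Har-Law]{HL} \textsc{R.~Harvey and H.~B.~Lawson}, \textit{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. \textbf{74} (1983), 169--198.
\bibitem[Kis]{Kis} \textsc{C.~O.~Kiselman}, \textit{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.
\bibitem[Kos]{Kos} \textsc{\L.~Kosi\'nski}, \textit{Serre problem for unbounded pseudoconvex Reinhardt domains in $\mathbb C^2$}, arXiv:0904.3877.
\bibitem[Mat-Mor]{MM} \textsc{Y.~Matsushima and A.~Morimoto}, \textit{Sur certains espaces fibr\'es holomorphes sur une vari\'et\'e de Stein}, Bull. Soc. Math. France \textbf{88} (1960), 137--155.
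\bibitem[Mok]{Mok} \textsc{N.~Mok}, \textit{The Serre problem on Riemann surfaces}, Math. Ann. \textbf{258} (1981), 145--168.
\bibitem[Nar]{Nar} \textsc{R.~Narasimhan}, \textit{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962), 195--216.
\bibitem[Oel-Zaf]{OZ} \textsc{K.~Oeljeklaus and D.~Zaffran}, \textit{Steinness of bundles with fiber a Reinhardt bounded domain}, Bull. Soc. Math. France \textbf{134} (2006), 451--473.
\bibitem[Pfl-Zwo]{PZ} \textsc{P.~Pflug and W.~Zwonek}, \textit{The Serre problem with Reinhardt fibers}, Ann. Inst. Fourier \textbf{54} (2004), 129--146.
\bibitem[Roy]{Roy} \textsc{H.~L.~Royden}, \textit{Holomorphic fiber bundles with hyperbolic fiber}, Proc. Amer. Math. Soc. \textbf{43} (1974), 311--312.
\bibitem[Sib]{Sib} \textsc{N.~Sibony}, \textit{Levi problem in complex manifolds}, Math. Ann. \textbf{371} (2018), 1047--1067.
\bibitem[Siu]{Siu} \textsc{Y.-T.~Siu}, \textit{Holomorphic fiber bundles whose fibers are bounded Stein domains with zero first Betti number}, Math. Ann. \textbf{219} (1976), 171--192.
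\bibitem[Sko]{Sko} \textsc{H.~Skoda}, \textit{Fibr\'es holomorphes \`a base et \`a fibre de Stein}, Invent. Math. \textbf{43} (1977), 97--107.
\bibitem[Ste]{Ste} \textsc{J.-L.~Stehl\'e}, \textit{Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques}, Lecture Notes in Math. \textbf{474}, Springer, 1975, 155--179.
\bibitem[Stn]{Stn} \textsc{K.~Stein}, \textit{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. \textbf{7} (1956), 354--361.
\bibitem[Zaf1]{Z1} \textsc{D.~Zaffran}, \textit{Serre problem and Inoue--Hirzebruch surfaces}, Math. Ann. \textbf{319} (2001), 395--420.
\bibitem[Zaf2]{Z2} \textsc{D.~Zaffran}, \textit{Holomorphic functions on bundles over annuli}, Math. Ann. \textbf{341} (2008), 717--733.
\end{thebibliography}
\end{document}
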